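\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\BRic}{\mathrm{BRic}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\neck}{\mathcal N}

\title{\textbf{Sharp decay thresholds for the spectral splitting theorem and the size of ends}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

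\begin{abstract}
We study complete manifolds of dimension $n\ge4$ with $\Ric\ge-\beta Vg$ and $-\Delta-V\ge0$, for $\frac4{n-1}\le\beta\le\frac{n-1}{n-2}$. Below the upper endpoint, Catino, Mari, Mastrolia \& Roncoroni proved that such a manifold has one end or splits, provided that $V_+$ has compact support. We replace compact support by the optimal decay rate, for every $\beta$ in the closed interval. In the interior the condition reads $\limsup r^2V<\Lambda(n,\beta)$ for an explicit constant $\Lambda$, and in the case of equality any finite number of ends can occur. The result follows from a structure theorem with no further hypothesis on $V$: unless the manifold splits, all its ends but at most one have cross-sections shrinking at a sharp rate. We also obtain polynomial volume decay, and apply the results to stable minimal hypersurfaces.
\end{abstract}

\noindent\textbf{MSC2020}: 53C24, 53C21, 53C42.

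\noindent\textbf{Keywords:} Splitting, spectral Ricci bounds, ends, quadratic curvature decay, stable minimal hypersurfaces.

\section{Introduction}

By the theorem of Cheeger \& Gromoll \cite{CG}, a complete manifold with $\Ric\ge0$ and more than one end is a Riemannian product. We ask how much of this survives when the curvature bound only holds in the spectral sense, that is, when
\begin{equation}\label{spec}
\Ric\ge-\beta Vg,\qquad \int_M V\phi^2\le\int_M|\nabla\phi|^2\quad\forall\,\phi\in C^1_c(M),
\end{equation}
for some $\beta>0$ and $V\in C^{0,\alpha}_{\rm loc}(M)$. Throughout, $(M^n,g)$ is smooth, connected, complete and non-compact, $r$ is the distance from a fixed point $o$, and $B_R=\{r<R\}$. An end with respect to a compact set $K$ is an unbounded component of $M\setminus K$.

Catino, Mari, Mastrolia \& Roncoroni \cite[Theorem 1.1]{CMMR} proved that a manifold satisfying \eqref{spec} with more than one end is a product, and $V\equiv0$, in each of the following situations:
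\[
\beta<\frac4{n-1};\qquad\qquad \frac4{n-1}\le\beta<\frac{n-1}{n-2}\ \text{ and $V_+$ has compact support.}
\]
The first is also due to Antonelli, Pozzetta \& Xu \cite{APX}, and a further proof is given by Hong \& Wang \cite{HW}. Above $\frac{n-1}{n-2}$, strict spectral bounds survive connected sums \cite{AX2}. If $n=3$ the two critical values are both equal to $2$, and at that value $M$ is a warped product by work of Mannella \& Pozzetta \cite{MP} and Sun, Wang \& Zhu \cite{SWZ}.

For $n\ge4$ a whole interval of values of $\beta$ remains, and there some additional hypothesis is needed \cite{APX,MP,SWZ}. Besides the compact support of $V_+$, the hypotheses used so far concern auxiliary conformal metrics or supersolutions. Li \& Wang \cite{LW} require $V\ge0$, the completeness of $Vg$ and restrictions on $V$ at infinity. For $\beta=\frac{n-1}{n-2}$, a warped splitting is obtained in \cite{SWZ} if $u^{-2(n-3)/(n-2)}g$ is complete for a positive supersolution $u$.

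We determine the exact rate at which $V$ has to decay. From now on $n\ge4$, and we distinguish three regimes:
\[
{\rm(A)}\ \ \beta=\frac4{n-1},\qquad {\rm(B)}\ \ \frac4{n-1}<\beta<\frac{n-1}{n-2},\qquad {\rm(C)}\ \ \beta=\frac{n-1}{n-2}.
\]
Set
\[
\vartheta\doteq\frac{n-3}{n-1},\qquad \lambda\doteq\sqrt{1-\frac{n-2}{n-1}\beta},
\]
so that $\lambda=\vartheta$ in (A), $0<\lambda<\vartheta$ in (B) and $\lambda=0$ in (C). In (B) and (C), set also
\begin{equation}\label{constants}
m\doteq\frac{1+\lambda}{\vartheta-\lambda},\qquad
\Lambda\doteq\frac{(m+1)^2}{4}=\left(\frac{n-2}{n-3-(n-1)\lambda}\right)^2 .
\end{equation}

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge4$, satisfy \eqref{spec}, and assume that
\begin{equation}\label{decay}
\begin{array}{ll}
\displaystyle\limsup_{x\to\infty}V\le0&\text{in case {\rm(A)}},\\[0.3cm]
\displaystyle\limsup_{x\to\infty}r^2V<\Lambda&\text{in case {\rm(B)}},\\[0.3cm]
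r^2V\le\Lambda=\big(\frac{n-2}{n-3}\big)^2\ \text{ outside a compact set}\quad&\text{in case {\rm(C)}}.
\end{array}
\end{equation}
Then one of the following holds.
\begin{itemize}
\item[(i)] $M$ has one end.
\item[(ii)] $M=\R\times P$ with $P$ compact, $g=\di t^2+f(t)^2g_P$ and $\beta V=(n-1)f''/f$. In cases {\rm(A)} and {\rm(B)}, moreover, $f\equiv1$, $V\equiv0$ and $\Ric_P\ge0$.
\end{itemize}
More precisely, (ii) holds as soon as \eqref{decay} is satisfied on two distinct ends with respect to some compact set.
\end{theorem}

We say that $M$ \emph{splits} if (ii) holds. Non-constant warping does occur in (C), for instance on the catenoid. Since $\Lambda>1$, the bound $V\le r^{-2}$ at infinity is sufficient for all $n$ and $\beta$ under consideration. Each line of \eqref{decay} is optimal, and beyond the threshold the number of ends is unrestricted.

\begin{theorem}\label{sharp}
For every $n\ge4$, every $\ell\ge3$ and every $\beta$ as above, the sphere $\Sph^n$ with $\ell$ points removed carries a complete metric satisfying \eqref{spec}, such that:
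\begin{itemize}
\item[\rm(A)] $V$ equals any prescribed positive constant outside a compact set;
\item[\rm(B)] $r^2V\to\Lambda$ at infinity;
\item[\rm(C)] $r^2V$ tends to any prescribed number larger than $\Lambda$.
\end{itemize}
\end{theorem}

\begin{remark}
In (B), even the inequality $r^2V<\Lambda$ at every point of $M$ is not enough, see Example \ref{ex_two}. In (A), the condition $V\to0$ goes back to Li \& Wang \cite{LW}, who worked with $V\ge0$ and $Vg$ complete.
\end{remark}

\subsection*{The structure of ends}

Theorem \ref{main} comes from a description of the manifolds that do not split, in which nothing is assumed beyond \eqref{spec}. Given an end $E$ and a continuous non-decreasing function $\omega\ge0$, we measure the cross-sections of $E$ by
\[
\neck_\omega(E)\doteq\lim_{R\to\infty}\ \inf\left\{\int_{E\cap\partial\Omega}\omega(r)\ :\ B_R\subset\Omega\Subset M,\ \Omega\text{ open and smooth}\right\}.
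\]
For instance, $\neck_{t^m}(E)<\infty$ means that $E$ can be cut, arbitrarily far away, along compact hypersurfaces $\Sigma_j$ with $\int_{\Sigma_j}r^m\le C$.

\begin{theorem}\label{ends}
Let $(M^n,g)$, $n\ge4$, satisfy \eqref{spec} and assume that it does not split. Let $K$ be compact. Then every end $E$ with respect to $K$, with at most one exception, satisfies
\begin{equation}\label{necks}
{\rm(A)}\ \ \neck_{e^{\eps t}}(E)=0\ \text{ for some }\eps>0,\qquad
{\rm(B)}\ \ \neck_{t^m}(E)<\infty,\qquad
{\rm(C)}\ \ \neck_{t^m}(E)=0 .
\end{equation}
In case {\rm(B)}, the same ends satisfy $|E\setminus B_R|\le CR^{-\kappa}$ for $R\ge1$, with
\[
\kappa=m-1\quad\text{if }\ \beta<\frac n{n-1},\qquad\qquad
\text{any }\ 0<\kappa<\frac{2\lambda(m+1)}{1-\lambda}\quad\text{if }\ \beta\ge\frac n{n-1}.
\]
\end{theorem}

\begin{remark}
The examples of Theorem \ref{sharp} show that the rates in \eqref{necks} and the exponent $\kappa=m-1$ cannot be improved. The value $\frac n{n-1}$ is a true transition, because above it the bound with $\kappa=m-1$ is false (Example \ref{ex_spikes}). We do not know the best volume exponent for $\beta\ge\frac n{n-1}$.
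\end{remark}

\subsection*{Consequences for minimal hypersurfaces}

Let $M^n\to N^{n+1}$ be a two-sided stable minimal hypersurface, with unit normal $\nu$ and second fundamental form $\II$. For orthonormal $X,Y$, write $\BRic^N(X,Y)=\Ric^N(X,X)+\Ric^N(Y,Y)-\Sec^N(X,Y)$. By \cite{CMMR}, $M$ has one end or is a totally geodesic product if $\BRic^N\ge0$ and $n\le4$ (see also \cite{APX}), or if $\Sec^N\ge0$ and $n\le5$. In the remaining dimensions we obtain the following.

\begin{corollary}\label{minimal}
Let $M^n\to N^{n+1}$ be a complete, non-compact, two-sided stable minimal hypersurface with $\BRic^N\ge0$ and $n\ge5$, and let $V=|\II|^2+\Ric^N(\nu,\nu)$. Then either $M$ is a totally geodesic product $\R\times P$ with $P$ compact and $\Ric^N(\nu,\nu)\equiv0$, or all ends $E$ with respect to any given compact set, with at most one exception, satisfy:
\begin{itemize}
\item if $n=5$, $\ \limsup_{E\ni x\to\infty}V>0$;
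\item if $n\ge6$, $\ \limsup_{E\ni x\to\infty}r^2V\ge(m+1)^2/4$ and $|E\setminus B_R|\le CR^{1-m}$, where $m=\frac{\sqrt{n-1}}{\sqrt{n-1}-2}$. If $\Sec^N\ge0$, one can take $m=\frac{n-1}{n+1-2\sqrt{2n}}$.
\end{itemize}
\end{corollary}

\subsection*{The method and its sources}

As in \cite{SY,CMMR}, we use the minimizing geodesics of $\bar g=u^{2\beta}g$, where $u>0$ solves $\Delta u+Vu=0$. Along them, Laplacian comparison is governed by the length $\tau$ in the metric $u^{-2\beta\vartheta}g$. This is Wylie's reparametrized length \cite{Wy}, used in \cite{SWZ} for $\beta=\frac{n-1}{n-2}$; a related weight appears in \cite{AX1}. The way we turn two superharmonic Busemann-type functions into a splitting follows \cite{HW,SWZ,LW}.

The new point is a dichotomy that needs no completeness of either conformal metric. Either an end contains a divergent sequence of points from which \emph{most} geodesics towards a given compact set have large $\tau$-length, or every distant point of the end is joined to a set of definite measure by geodesics of bounded $\tau$-length. Two ends of the first kind force the splitting. For an end of the second kind, a family of monotone quantities gives the sharp decay of the Jacobian along each such geodesic. We then average over the geodesics, in the spirit of the segment inequality of Cheeger \& Colding \cite{CC}.

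Section \ref{sec_comp} contains the estimates along geodesics. Theorems \ref{main}, \ref{sharp} and \ref{ends} are proved in Section \ref{sec_split}, and Corollary \ref{minimal} in Section \ref{sec_min}.

\section{Comparison theory for $u^{2\beta}g$}\label{sec_comp}

Assume \eqref{spec}, with $\beta$ as in (A), (B) or (C). We shall use the numbers
\[
\theta_\pm\doteq\frac{2-\beta\pm2\lambda}{\beta}=\frac{\vartheta\pm\lambda}{1\mp\lambda}.
\]
Thus $\theta_-=0$ in (A) and $\theta_-=1/m$ otherwise. If $\lambda>0$ then $\theta_-<\vartheta<\theta_+$, and $\theta_+>1$ if and only if $\beta<\frac n{n-1}$. In (B) and (C), a direct computation gives
\begin{equation}\label{ident}
\beta\Lambda=m+\frac{m^2}{n-1},\qquad \frac{\beta(m+1)}2=(1-\lambda)m,\qquad m\theta_+-1=\frac{2\lambda(m+1)}{1-\lambda}.
\end{equation}

By \cite{FS}, \cite[Lemma 3.10]{PRS} and Schauder estimates, the second condition in \eqref{spec} yields $0<u\in C^{2,\alpha}_{\rm loc}(M)$ with $\Delta u+Vu=0$. Fix such a $u$ and put $\varphi=\beta\log u$, $\bar g=e^{2\varphi}g$. Then
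\begin{equation}\label{eqphi}
\Delta\varphi=-\beta V-\frac{|\nabla\varphi|^2}{\beta}.
\end{equation}
The metric $\bar g$ may be incomplete. It is of class $C^2$, so its geodesic flow is $C^1$ and the usual theory of Jacobi fields applies. Its distance is denoted by $\bar d$. Volumes and unbarred quantities refer to $g$.

A \emph{segment} is a curve $\gamma:[0,T]\to M$, parametrized by $g$-arclength $t$, whose $\bar g$-length equals $\bar d(\gamma(0),\gamma(T))$. Primes denote $t$-derivatives. Along $\gamma$ we set
\[
s(t)=\int_0^te^{\varphi},\qquad \tau(t)=\int_0^te^{-\vartheta\varphi}.
\]
For a positive function $w$ on an interval $I$, H\"older's inequality gives
\begin{equation}\label{holder}
|I|^{1+\vartheta}\le\Big(\int_Iw\Big)^{\vartheta}\int_Iw^{-\vartheta};\qquad\text{in particular,}\quad t^{1+\vartheta}\le s(t)^\vartheta\,\tau(t).
\end{equation}
Let $J$ be the determinant of the normal $\bar g$-Jacobi tensor along $\gamma$ that vanishes at $0$ and has the identity as its initial $s$-derivative. It is positive on $(0,T)$. Define
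\[
A=e^{-(n-1)\varphi}J,\qquad a=e^{\varphi}A,\qquad H=\frac{A'}A,\qquad h=\frac{a'}a=H+\varphi'.
\]
In $\bar g$-polar coordinates at $\gamma(0)$, with $\xi\in\Sph^{n-1}$, the volume elements of $\bar g$ and $g$ are $J\,\di s\,\di\xi$ and $A\,\di t\,\di\xi$, respectively.

\begin{lemma}\label{riccati}
Let $\gamma$ be a segment, let $y=e^{\vartheta\varphi}h$, and denote $\di/\di\tau$ by a dot. On $(0,T)$,
\begin{align}
\beta h'&\le-\big[h^2-(2-\beta)hH+\lambda^2H^2\big],\label{ric1}\\
\dot y&\le-\frac{y^2}{n-1}-\frac{\lambda^2}{\beta}\dot\varphi^2.\label{ric2}
\end{align}
Consequently, $y\le(n-1)/\tau$ and $a\le e^{(n-2)\varphi(\gamma(0))}\tau^{n-1}$.
\end{lemma}

\begin{proof}
The function $\bar H=\partial_s\log J=e^{-\varphi}(H+(n-1)\varphi')$ satisfies the Riccati inequality
\[
\partial_s\bar H+\frac{\bar H^2}{n-1}+e^{-2\varphi}\,\overline{\Ric}(\gamma',\gamma')\le0.
\]
Along a $\bar g$-geodesic we have $\nabla_{\gamma'}\gamma'=\nabla\varphi-\varphi'\gamma'$, so the formula for the conformal change of the Ricci tensor becomes (see \cite{ENR,CMMR})
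\[
\overline{\Ric}(\gamma',\gamma')=\Ric(\gamma',\gamma')-(n-2)\varphi''-\Delta\varphi .
\]
By \eqref{spec} and \eqref{eqphi}, $\Ric(\gamma',\gamma')-\Delta\varphi\ge(\varphi')^2/\beta$. Combining these facts,
\[
h'+\frac{H^2}{n-1}+H\varphi'+\frac{(\varphi')^2}{\beta}\le0 .
\]
Substituting $\varphi'=h-H$ gives \eqref{ric1}. Substituting $H=h-\varphi'$ instead gives $h'+\vartheta h\varphi'\le-\frac{h^2}{n-1}-\frac{\lambda^2}\beta(\varphi')^2$, which is \eqref{ric2}.

If $y>0$ at some time, then by \eqref{ric2} it is positive at all earlier times, and there $\frac{\di}{\di\tau}(1/y)\ge\frac1{n-1}$. Hence $y\le(n-1)/\tau$. Since $y=\frac{\di}{\di\tau}\log a$, the quotient $a/\tau^{n-1}$ is non-increasing, and its limit at $0$ is $e^{(n-2)\varphi(\gamma(0))}$.
\end{proof}

\begin{definition}
Let $D\ge1$. A segment is \emph{$D$-short} if $\gamma(0)\in\overline{B_D}$ and $\tau(T)\le D$. For $x\in M$, let $S_D(x)$ be the set of initial points of the $D$-short segments ending at $x$. An end $E$ is \emph{thin} if
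\[
\liminf_{E\ni x\to\infty}|S_D(x)|>0\qquad\text{for some }D\ge1.
\]
\end{definition}

By \eqref{holder}, the $D$-short segments ending in a compact set have bounded $g$-length. They therefore form a compact family, and $\{(z,x):z\in S_D(x)\}$ is closed.

\begin{lemma}\label{laplace}
For each $R\ge1$ there is $C_R$ such that, if $D\ge R$, $x\notin B_{R+2}$ and $0\le\psi\in C_c^\infty(B_R)$, then
\[
\int_M\bar d(x,\cdot)\,\Delta\psi\le C_R\Big(\frac1D+|S_D(x)|\Big)\sup\psi .
\]
\end{lemma}

\begin{proof}
Write $d_x=\bar d(x,\cdot)$ and fix $z\in B_R$. As in the proof of the Hopf--Rinow theorem, minimizing $d_x$ on small $\bar d$-spheres produces a $\bar g$-geodesic $\gamma$ from $z$ along which $d_x$ decreases at unit $\bar g$-speed. It can be continued with this property until it either reaches $x$ or leaves every compact set. Its compact subarcs are segments, and its $\bar g$-length is at most $d_x(z)$. If $\gamma$ leaves every compact set, its $g$-length is infinite, and hence so is its $\tau$-length by \eqref{holder}. In either case, if $z\notin S_D(x)$, the $\tau$-length of $\gamma$ exceeds $D$.

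Let $p$ be an interior point of $\gamma$, and let $\tau_p$ be the $\tau$-length of the arc between $z$ and $p$. These two points are not conjugate, so the corresponding local inverse of $\overline{\exp}_p$ defines a function $w_p=d_x(p)+|\overline{\exp}_p^{-1}(\cdot)|_{\bar g}$ near $z$. Its $\bar g$-gradient is the unit radial field, which is $C^1$, so $w_p\in C^2$. Moreover $w_p\ge d_x$, with equality at $z$. The radial field of unit $g$-length has divergence $H$, and $|\nabla w_p|=e^\varphi$. Thus Lemma \ref{riccati}, applied to the arc from $p$ to $z$, gives
\[
\Delta w_p(z)=e^{\varphi(z)}h\le\frac{(n-1)e^{(1-\vartheta)\varphi(z)}}{\tau_p}.
\]

Taking $p$ at a small fixed $\bar d$-distance from $z$, we get upper supports whose Hessians are bounded in terms of $R$ only. Hence $d_x$ is semiconcave on $B_R$. Its distributional Laplacian is then a measure with non-positive singular part, and with density bounded above by $\Delta w_p(z)$ at almost every $z$, for every choice of $p$. The density is therefore at most $C_R$ on $B_R$. On $B_R\setminus S_D(x)$ it is at most $C_R/D$, since there we may choose $\tau_p=D$.
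\end{proof}

The constants in the next lemma depend on $g$, $u$, $\beta$, $D$ and $\eta$, but not on the segment.

\begin{lemma}\label{oneD}
Along every $D$-short segment we have $a\le C$, and the following hold.
\begin{itemize}
\item[(1)] In cases {\rm(A)} and {\rm(B)} there is $t_*>1$ such that, if $T>t_*$, then $a$ is decreasing on $[t_*,T]$ and, for $\eta\in(\theta_-,\theta_+)$ and $t\in[t_*,T]$,
\[
\int_t^TA^\eta\le Ce^{-ct}\quad\text{in {\rm(A)}},\qquad\qquad\int_t^TA^\eta\le Ct^{1-m\eta}\quad\text{in {\rm(B)}}.
\]
\item[(2)] Let $\omega(t)=e^{\eps t}$ in {\rm(A)}, for a suitable $\eps>0$, and $\omega(t)=(1+t)^m$ otherwise. Then
\[
\int_0^T\omega a\le C(1+s(T))\quad\text{in {\rm(A)} and {\rm(B)}},\qquad\qquad\int_0^T\frac{\omega a}{1+s}\le C\quad\text{in {\rm(C)}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The bound $a\le C$ follows from Lemma \ref{riccati}.

(1) Here $\lambda>0$, and we may assume $T>1$. Since $\gamma([0,1])\subset\overline{B_{D+1}}$, at time $1$ we have $|\varphi|\le C$ and $\tau\ge c$, hence $y\le C$. Let $t_1$ be the first time in $[1,T)$ at which $y\le-1$, with $t_1=T$ if there is none. Integrating \eqref{ric2} gives $\int\dot\varphi^2\,\di\tau\le C$ on $[1,t_1]$. As $\tau\le D$, the Cauchy--Schwarz inequality yields $|\varphi|\le C$ on that interval. Hence $t_1-1=\int e^{\vartheta\varphi}\,\di\tau\le C$, and we can choose a constant $t_*\ge t_1+1$.

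Suppose that $T>t_*$. By \eqref{ric2}, $y\le-1$ on $[t_1,T)$. So $k\doteq-h$ is positive there and $a$ is decreasing. Also, $k(t_1)\ge c$ and $A(t_1)\le C$. For $\eta\in[\theta_-,\theta_+]$ consider
\[
Z_\eta\doteq\frac{A^\eta}{k},\qquad\text{which satisfies}\quad Z_\eta(t_1)\le C .
\]
By \eqref{ric1},
\[
\beta Z_\eta'\le-A^\eta\left[1+(2-\beta-\beta\eta)\frac Hk+\lambda^2\frac{H^2}{k^2}\right]\le-A^\eta\left[1-\frac{(2-\beta-\beta\eta)^2}{4\lambda^2}\right].
\]
The last bracket vanishes at $\eta=\theta_\pm$ and is positive in between. Write $\theta=\theta_-$ and fix $\eta\in(\theta_-,\theta_+)$. We obtain
\begin{equation}\label{Z}
Z_\theta\le C,\qquad Z_\eta'\le-cA^\eta=-ckZ_\eta .
\end{equation}
The first inequality says that $k\ge cA^\theta=c(kZ_\eta)^{\theta/\eta}$, that is, $k\ge cZ_\eta^{\theta/(\eta-\theta)}$. Therefore
\[
Z_\eta'\le-cZ_\eta^{1+\theta/(\eta-\theta)} .
\]
In (A) we have $\theta=0$, and this gives $Z_\eta\le Ce^{-ct}$. In (B) it gives $Z_\eta\le C(t-t_1)^{1-\eta/\theta}\le Ct^{1-m\eta}$ for $t\ge t_*$. Finally, $\int_t^TA^\eta\le CZ_\eta(t)$ by \eqref{Z}.

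(2) Since $a\le C$, times in a fixed bounded interval contribute a bounded amount. We use that, for a non-decreasing function $F\ge0$ and $0<t_0\le T$,
\begin{equation}\label{dyadic}
\int_{t_0}^T\frac{F(t)-F(t/2)}t\,\di t\le\int_{T/2}^T\frac{F(t)}t\,\di t\le F(T).
\end{equation}
In (B), let $2t_*\le t\le T$. Apply \eqref{holder} with $w=1/A$ on $[t/2,t]$, and (1) with $\eta=\vartheta$. We get $\int_{t/2}^tA^{-1}\ge ct^{1+m}$. Since $e^\varphi=a/A$ and $a$ is decreasing,
\[
s(t)-s(t/2)\ge c\,a(t)\,t^{1+m},
\]
and \eqref{dyadic} with $F=s$ proves the claim. In (A), the same argument on $[t-1,t]$ gives $s(t)-s(t-1)\ge c\,a(t)e^{\eps t}$ for some $\eps>0$, and the integral of the left-hand side is at most $s(T)$.

In (C) we have $m=1/\vartheta>1$. Inequality \eqref{holder} with $w=e^\varphi$ on $[t/2,t]$ yields
\[
(t/2)^{1+m}\le s(t)\big(\tau(t)-\tau(t/2)\big)^m\le D^{m-1}s(t)\big(\tau(t)-\tau(t/2)\big).
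\]
Hence $t^m/s(t)\le C(\tau(t)-\tau(t/2))/t$, and we conclude by $a\le C$ and \eqref{dyadic} with $F=\tau$.
\end{proof}

On a thin end, estimates along short segments become integral estimates.

\begin{lemma}\label{average}
Let $E$ be thin. There are $D,R_1,C$ such that every point of $E\setminus B_{R_1}$ is the final point of a $D$-short segment and, for each Borel function $F\ge0$ on $M$,
\[
\int_{E\setminus B_{R_1}}F\le C\sup_\gamma\int_0^TF(\gamma(t))\min\{A(t),1\}\,\di t ,
\]
where the supremum is over all $D$-short segments.
\end{lemma}

\begin{proof}
Choose $D$, $\delta>0$ and $R_1>D+1$ so that $|S_D(x)|\ge2\delta$ for $x\in E\setminus B_{R_1}$. For $\delta_1>0$, let $S'(x)$ be the set of initial points of those $D$-short segments ending at $x$ for which $J(T)\ge\delta_1$. The set $\{(z,x):z\in S'(x)\}$ is again closed.

The number $J(T)$ does not change if the segment is reversed, because the Wronskian of two Jacobi tensors is constant. So each point of $S_D(x)\setminus S'(x)$ is the image, in $\bar g$-polar coordinates at $x$, of a pair $(s,\xi)$ at which $|J|<\delta_1$. Moreover, $s$ ranges in an interval of length at most the $\bar d$-diameter of $\overline{B_D}$. By the area formula, $|S_D(x)\setminus S'(x)|\le C\delta_1$, with $C$ independent of $x$. Fix $\delta_1$ so small that $|S'(x)|\ge\delta$.

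Fubini's theorem and the area formula in polar coordinates at $z$ now give
\[
\delta\int_{E\setminus B_{R_1}}F\le\int_{\overline{B_D}}\Big(\int_{\{x\,:\,z\in S'(x)\}}F\Big)\di z
\le\int_{\overline{B_D}}\int_{\Sph^{n-1}}\int_0^{T(z,\xi)}F\,\mathbf 1_{\{J\ge\delta_1\}}A\,\di t\,\di\xi\,\di z .
\]
Here $T(z,\xi)$ is the supremum of the times up to which the geodesic with initial data $(z,\xi)$ is a $D$-short segment. Since $J=a^{n-1}A^{2-n}$ and $a\le C$, we have $A\le C$ wherever $J\ge\delta_1$. Thus $\mathbf 1_{\{J\ge\delta_1\}}A\le C\min\{A,1\}$, and the lemma follows.
\end{proof}

\section{Splitting criteria, decay of ends and examples}\label{sec_split}

We keep the assumptions and the notation of Section \ref{sec_comp}.

\begin{theorem}\label{criterion}
If two distinct ends $E_1,E_2$ with respect to a compact set $K$ are not thin, then $M$ splits.
\end{theorem}

\begin{proof}
For $i=1,2$ and $j\ge1$, pick $x^i_j\in E_i\setminus B_{2j}$ with $|S_j(x^i_j)|\le1/j$. The functions $\rho^i_j=\bar d(x^i_j,\cdot)-\bar d(x_j^i,o)$ are $1$-Lipschitz for $\bar d$. Along a subsequence they converge locally uniformly to functions $\rho^i$, which are weakly superharmonic by Lemma \ref{laplace}.

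Every path from $x^1_j$ to $x^2_j$ meets $K$. Hence $\rho^1_j+\rho^2_j$ attains its infimum over $M$ at a point of $K$, and so does $\rho^1+\rho^2$. By the strong minimum principle this sum is constant. Thus $\rho\doteq\rho^1$ is harmonic, and in particular smooth. On each small $\bar d$-sphere of radius $\delta$ about a point $z$, the minimum of $\rho^1_j$ is $\rho^1_j(z)-\delta$ for large $j$. This property and the Lipschitz bound pass to the limit, so
\[
|\nabla\rho|=e^\varphi\qquad\text{on }M.
\]

Let $\nu=e^{-\varphi}\nabla\rho$, and let $\nabla^\top\varphi$ be the component of $\nabla\varphi$ orthogonal to $\nu$. We have $\nabla^2\rho(\nu,\cdot)=e^\varphi\di\varphi$. Therefore the second fundamental form $e^{-\varphi}\nabla^2\rho|_{\nu^\perp}$ of the level sets has trace $-\nu(\varphi)$. Calling $\mathring S$ its trace-free part, Bochner's formula reads
\[
\Delta\varphi+2|\nabla\varphi|^2=\frac n{n-1}\nu(\varphi)^2+2|\nabla^\top\varphi|^2+|\mathring S|^2+\Ric(\nu,\nu).
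\]
By \eqref{eqphi}, this is equivalent to
\begin{equation}\label{bochner}
\big[\Ric(\nu,\nu)+\beta V\big]+\frac{\lambda^2}\beta\nu(\varphi)^2+\frac1\beta|\nabla^\top\varphi|^2+|\mathring S|^2=0 .
\end{equation}
All four terms are non-negative, so they all vanish.

In particular $\nu^\flat=e^{-\varphi}\di\rho$ is closed. The flow $\Phi_t$ of the unit field $\nu$ is complete and preserves $\nu^\flat$, so it permutes the components of the level sets of $\rho$. Fix one such component $P$. The map $(t,z)\mapsto\Phi_t(z)$ from $\R\times P$ to $M$ is a local diffeomorphism. It is injective, because $\rho(\Phi_t(z))$ is a strictly increasing function of $t$ alone. It is surjective, because the images obtained from the various components partition the connected manifold $M$ into open sets.

In these coordinates $\varphi=\varphi(t)$, and the slices are umbilic with principal curvatures $-\varphi'/(n-1)$. Hence $g=\di t^2+f(t)^2g_P$ with $f=e^{-(\varphi-\varphi(0))/(n-1)}$, and $\beta V=-\Ric(\nu,\nu)=(n-1)f''/f$. The fiber is compact, since otherwise $\R\times P$ would have one end. If $\lambda>0$, then $\varphi$ is constant by \eqref{bochner}, so $f\equiv1$, $V\equiv0$ and $\Ric_P\ge0$.
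\end{proof}

By smooth approximation, Sard's theorem and the coarea formula,
\begin{equation}\label{coarea}
\neck_\omega(E)=\lim_{R\to\infty}\ \inf\left\{\int_E\omega(r)|\nabla\psi|\ :\ \psi\in{\rm Lip}_c(M),\ 0\le\psi\le1,\ \psi=1\text{ on }B_R\right\}.
\end{equation}
Note also that, if $\omega_1/\omega_2\to\infty$ at infinity and $\neck_{\omega_2}(E)>0$, then $\neck_{\omega_1}(E)=\infty$.

\begin{proof}[Proof of Theorem \ref{ends}]
By Theorem \ref{criterion}, it suffices to consider a thin end $E$. Take $D,R_1$ as in Lemma \ref{average} and $\omega$ as in Lemma \ref{oneD}, and let $\bar r=\bar d(o,\cdot)$. Along a $D$-short segment,
\[
r\le t+D,\qquad|\bar r-s|\le C .
\]
By \eqref{holder}, $(r-D)^{1+\vartheta}\le D(\bar r+C)^\vartheta$ on $E\setminus B_{R_1}$, so $\bar r\to\infty$ along $E$. Consequently, for fixed large $R$ and all large $L$, the functions $\psi_L$ below have bounded support in $E$ and equal $1$ on $E\cap B_R$. They extend to admissible functions in \eqref{coarea}.

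In cases (A) and (B), let $\psi_L=\min\{1,(2-\bar r/L)_+\}$ and $F=\omega(r)e^\varphi\mathbf 1_{\{\bar r\le2L\}}$. Apply Lemma \ref{average}, and then Lemma \ref{oneD}(2) on the initial part of each segment where $s\le2L+C$. We get
\[
\int_E\omega(r)|\nabla\psi_L|\le\frac1L\int_{E\setminus B_{R_1}}F\le\frac CL\sup_\gamma\int_{\{s\le2L+C\}}\omega a\le C .
\]
Thus $\neck_\omega(E)<\infty$. This is the claim in (B), and the claim in (A) follows by halving $\eps$.

In case (C), the same two lemmas show that $r^me^\varphi/(1+\bar r)$ is integrable on $E$. For $\psi_L=\min\{1,(L+1-\log(1+\bar r))_+\}$, dominated convergence gives $\int_Er^m|\nabla\psi_L|\to0$.

It remains to estimate the volume in case (B). Let $\eta\in(\theta_-,\theta_+)$ with $\eta\le1$, so that $\min\{A,1\}\le A^\eta$. Lemma \ref{average} with $F=\mathbf 1_{M\setminus B_R}$ and Lemma \ref{oneD}(1) give, for large $R$,
\[
|E\setminus B_R|\le C\sup_\gamma\int_{\{R-D\le t\le T\}}A^\eta\le CR^{1-m\eta}.
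\]
If $\beta<\frac n{n-1}$, then $\theta_+>1$ and we take $\eta=1$. Otherwise we take $\eta$ close to $\theta_+$ and use \eqref{ident}.
\end{proof}

A pointwise curvature bound limits how fast an end can shrink. The proof is a standard Busemann function argument and does not use \eqref{spec}.

\begin{lemma}\label{lower}
Let $\mu>0$, and let $(\omega,G)$ be one of the pairs
\[
\omega(t)=t^\mu,\quad G(t)=\Big(\mu+\frac{\mu^2}{n-1}\Big)\frac1{t^2};\qquad\qquad\omega(t)=e^{\mu t},\quad G(t)=\frac{\mu^2}{n-1}.
\]
If $\Ric\ge-G(r)g$ on an end $E$ outside a compact set, then $\neck_\omega(E)>0$.
\end{lemma}

\begin{proof}
Let $E$ be an end with respect to $K$. Choose $R_0>0$ so that $K\subset B_{R_0}$ and the curvature bound holds on $E\setminus B_{R_0}$. Take a $g$-ray $\sigma_0$ from $o$ that eventually lies in $E$, and let $b=\lim_{t\to\infty}\big(t-d(\cdot,\sigma_0(t))\big)$. Then $b\le r$. Also $\{b>R_0\}\subset E$, because a path entering $E$ must meet $K$.

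Let $b(x)>R_0$, and let $\sigma$ be an asymptotic ray from $x$. Then $r(\sigma(t))\ge b(\sigma(t))=b(x)+t$, and $\sigma$ stays in $E$. Put $\phi(t)=\omega(b(x)+t)^{-1/(n-1)}$. As $G$ is non-increasing,
\[
\Ric(\sigma',\sigma')\ge-G(b(x)+t)=-(n-1)\phi''/\phi .
\]
The function $b_L=b(x)+L-d(\cdot,\sigma(L))$ is a smooth lower support for $b$ at $x$. Laplacian comparison, with the solution $\phi(t)\int_t^L\phi^{-2}$ of the model Jacobi equation, gives
\[
\Delta b_L(x)\ge-\frac{\omega'}{\omega}(b(x))-\frac{n-1}{\phi(0)^2\int_0^L\phi^{-2}} .
\]
The last term tends to $0$ as $L\to\infty$. Hence $\Delta b\ge-\omega'(b)/\omega(b)$ on $\{b>R_0\}$ in the barrier sense, and therefore weakly.

Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,R_0+1]$ and to $1$ on $[R_0+2,\infty)$. Let $\psi$ be as in \eqref{coarea}, with $R\ge R_0+2$. Testing with $\psi\chi(b)\omega(b)$ and using $|\nabla b|=1$ a.e., we obtain
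\[
\int_E\omega(r)|\nabla\psi|\ge-\int_M\chi(b)\omega(b)\langle\nabla b,\nabla\psi\rangle\ge\int_{B_{R_0+2}}\chi'(b)\omega(b).
\]
The right-hand side does not depend on $\psi$. It is positive because $b=r$ along $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ends}, it is enough to show that no end $E$ satisfies both \eqref{decay} and \eqref{necks}. Assume \eqref{decay} on $E$. In (A), Lemma \ref{lower} gives $\neck_{e^{\eps t}}(E)>0$ for every $\eps>0$. In (B), by the first identity in \eqref{ident}, the lemma applies with $\omega=t^\mu$ for some $\mu\in(0,m)$; hence $\neck_{t^m}(E)=\infty$. In (C) it applies with $\omega=t^m$, so $\neck_{t^m}(E)>0$. In each case \eqref{necks} fails.
\end{proof}

We turn to the examples. Consider a metric $\di t^2+f(t)^2g_{\Sph^{n-1}}$ and a function $u=e^{\varphi(t)/\beta}$, and \emph{define} $V=-\Delta u/u$. Then the second condition in \eqref{spec} holds automatically. With $H=(n-1)f'/f$ and $h=H+\varphi'$, we have $\Ric(\partial_t,\partial_t)=-H'-H^2/(n-1)$ and
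\begin{equation}\label{radial}
\Ric(\partial_t,\partial_t)+\beta V=-h'-\frac1\beta\big[h^2-(2-\beta)hH+\lambda^2H^2\big].
\end{equation}
The other eigenvalue of $\Ric$ exceeds the radial one by $(n-2)\big(f^{-2}+\frac{H'}{n-1}\big)$. So \eqref{spec} holds if \eqref{radial} is non-negative and
\begin{equation}\label{tangential}
-f^2H'\le n-1 .
\end{equation}

\begin{example}\label{ex_two}
In case (B), take on $\R\times\Sph^{n-1}$
\[
f=\delta(1+t^2)^{-\frac m{2(n-1)}},\qquad u=(1+t^2)^{\frac{m+1}4}.
\]
Using \eqref{ident}, one finds
\[
V=\frac{\Lambda t^2-\frac{m+1}2}{(1+t^2)^2},\qquad\Ric(\partial_t,\partial_t)+\beta V=\frac{\lambda m}{(1+t^2)^2}>0 .
\]
Since $-H'\le m$, condition \eqref{tangential} holds for small $\delta$. If $o\in\{t=0\}$ and $\delta\le1/\pi$, then $r^2\le t^2+1$. Thus $r^2V<\Lambda$ everywhere, although the manifold has two ends and does not split.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
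Choose $\ell$ disjoint balls of the same small radius in the round sphere. In each, replace the warping function $\sin t$ by a concave one with slope in $(0,1)$, which agrees with $\sin t$ near the boundary of the ball and is linear near its own zero. This keeps the sectional curvature non-negative. Removing neighbourhoods of the $\ell$ conical tips leaves a compact manifold with $\Ric\ge0$. It has $\ell$ boundary collars of the form $\di t^2+(f_0-c_0t)^2g_{\Sph^{n-1}}$, where $t\le0$ and $0<c_0<1$. On this part we set $u=1$, so $V=0$. We attach the same end to each collar.

Let
\[
q(x)\doteq\frac{1-(2-\beta)x+\lambda^2x^2}{\beta}=\frac x{n-1}-\frac{(x-1)(1-\lambda^2x)}{\beta}.
\]
In (A) and (B) put $x_\infty=1/\lambda$, so that $q(x_\infty)=-\theta_-/\lambda\le0$. In (C), where $q(x)=\frac1\beta-\vartheta x$, let $x_\infty$ be any number with $q(x_\infty)<0$. In all cases $x_\infty>1$. Let $X:\R\to[1,x_\infty]$ be smooth, with $X(\sigma)=1$ for $\sigma\le0$, $X(\sigma)=x_\infty$ for large $\sigma$, and $0\le X_\sigma\le\delta$. Define $f,k,\varphi,t$ as functions of $\sigma$ by
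\begin{equation}\label{system}
(\log f)_\sigma=-\frac X{n-1},\qquad(\log k)_\sigma=q(X),\qquad\varphi_\sigma=X-1,\qquad t_\sigma=\frac1k,
\end{equation}
with $f=f_0$, $k=(n-1)c_0/f_0$ and $\varphi=t=0$ at $\sigma=0$. For $\sigma\le0$ this reproduces the collar, so the gluing is smooth. We have $H=-Xk$, $h=-k$ and $h'=-k^2q(X)$. Hence \eqref{radial} vanishes identically, and \eqref{tangential} becomes
\begin{equation}\label{tang2}
(fk)^2\big(X_\sigma+Xq(X)\big)\le n-1 .
\end{equation}

To check \eqref{tang2}, note first that $(\log fk)_\sigma=-(X-1)(1-\lambda^2X)/\beta\le0$, so $fk\le(n-1)c_0$. Next,
\[
xq(x)-\frac1{n-1}=(x-1)\left[\frac{x+1}{n-1}-\frac{x(1-\lambda^2x)}\beta\right].
\]
The bracket is convex in $x$. It equals $\frac{4-n}{n-1}\le0$ at $x=1$, and it is negative at $x_\infty$ because $q(x_\infty)\le0$. Thus $Xq(X)\le\frac1{n-1}$. Since $c_0<1$, \eqref{tang2} holds if $\delta$ is small.

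For large $\sigma$ the function $k$ is non-increasing. Hence $t\to\infty$, the metric is complete, and $r=t+O(1)$. In that region $(1/k)'=-q(x_\infty)$ and $\beta V=H'+H^2/(n-1)$. In (A), $q(x_\infty)=0$, so $H$ is a negative constant and $V$ is a positive constant, which can be prescribed by scaling. In (B) and (C) there is a constant $t_0$ such that
\[
H=-\frac\mu{t+t_0},\qquad\beta V=\Big(\mu+\frac{\mu^2}{n-1}\Big)\frac1{(t+t_0)^2},\qquad\text{where }\ \mu=\frac{x_\infty}{|q(x_\infty)|}.
\]
In (B) we have $\mu=m$. In (C), $\mu$ takes every value in $(m,\infty)$ as $x_\infty$ varies. The theorem follows from \eqref{ident}.
\end{proof}

In these examples the slices have area proportional to $e^{Ht}$ in (A), and to $(t+t_0)^{-\mu}$ in (B) and (C). A hypersurface that cuts off an end projects onto the whole sphere. This shows that the rates in \eqref{necks} are optimal. In (B), moreover, $R^{m-1}|E\setminus B_R|$ has a positive limit on each end.

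\begin{example}\label{ex_spikes}
Let $\frac n{n-1}<\beta<\frac{n-1}{n-2}$, so that $\theta_+<1$. We modify the construction above so that $\limsup_{R\to\infty}R^{m-1}|E\setminus B_R|=\infty$ on every end. Far from $\sigma=0$, let $X=1/\lambda$ except during a sequence of excursions. The $j$-th one starts at $\sigma_j$ and consists of an interval of length $L_j\ge1$ on which $X=-1/\lambda$, preceded and followed by fixed transitions of unit length. Expression \eqref{radial} still vanishes, and \eqref{tang2} holds wherever $fk$ is small enough.

The volume density with respect to $\sigma$ is a constant multiple of $W=f^{n-1}/k$. By \eqref{system}, $(\log W)_\sigma=(1-\theta_+)/\lambda>0$ when $X=-1/\lambda$. Suppose that $j-1$ excursions have been fixed, and continue with $X=1/\lambda$. Then $fk\to0$, $t\to\infty$, and $Wt^{m-1}$ tends to some $c_j>0$. First choose $L_j$ so that $c_je^{(1-\theta_+)L_j/\lambda}\ge j$. Then choose $\sigma_j$ so large that $t(\sigma_j)\ge j$, that $Wt^{m-1}\ge c_j/2$ at $\sigma_j$, and that $fk$ remains small throughout the excursion. The resulting metric is complete and satisfies \eqref{spec}. The $j$-th excursion lies outside $B_{t(\sigma_j)}$ and has volume at least $c\,j\,t(\sigma_j)^{1-m}$, with $c>0$ independent of $j$.
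\end{example}

\section{Stable minimal hypersurfaces}\label{sec_min}

\begin{proof}[Proof of Corollary \ref{minimal}]
Stability is the second condition in \eqref{spec} for $V=|\II|^2+\Ric^N(\nu,\nu)$. Since $\II$ is trace-free, $|\II(e,\cdot)|^2\le\frac{n-1}n|\II|^2$ for every unit vector $e$ tangent to $M$. As in \cite[Section 4]{CMMR}, the Gauss equation gives
\begin{equation}\label{gauss}
\Ric(e,e)=\BRic^N(e,\nu)-\Ric^N(\nu,\nu)-|\II(e,\cdot)|^2\ge-V+\frac{|\II|^2}n .
\end{equation}
So \eqref{spec} holds with $\beta=1$. If $\Sec^N\ge0$, then $\Ric\ge-\frac{n-1}n|\II|^2g\ge-\frac{n-1}nVg$, and \eqref{spec} holds with $\beta=\frac{n-1}n$.

For $n=5$, the value $\beta=1$ is case (A). For $n\ge6$, both values are in case (B) and are smaller than $\frac n{n-1}$. They correspond to $\lambda=1/\sqrt{n-1}$ and $\lambda=\sqrt{2/n}$, which give the stated values of $m=1/\theta_-$.

If $M$ splits, then $V\equiv0$. Taking $e=\partial_t$ in \eqref{gauss} shows that $\II\equiv0$, and hence $\Ric^N(\nu,\nu)\equiv0$. If $M$ does not split, all ends but at most one satisfy the conclusions of Theorem \ref{ends}. By the proof of Theorem \ref{main}, those same ends violate \eqref{decay}.
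\end{proof}

\end{document}
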